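\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\den}{\operatorname{den}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\vc}[1]{\langle #1\rangle}

\begin{document}
\title{The Core of Fractional Hedonic Games on Bipartite and Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A fractional hedonic game on a graph involves partitioning the vertices, or agents, into coalitions. The utility of an agent is the proportion of its coalition to which it is adjacent. A partition is core stable if no set of agents would all gain by forming a new coalition. Aziz, Brandl, Brandt, Harrenstein, Olsen and Peters left open whether every bipartite graph has a core stable partition. We show that the answer is no. Moreover, on bipartite graphs it is $\Sigma_2^p$-complete to decide whether such a partition exists, and coNP-complete to verify one. We also settle the first open case for graphs of bounded degree: if the maximum degree is three then a core stable partition always exists, and one can be constructed in polynomial time. The same holds for triangle-free graphs with no $K_{2,3}$ subgraph.
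\end{abstract}

\section{Introduction}

Hedonic games are a standard model of coalition formation \cite{DG80,BJ02}. A set of agents must be partitioned into \emph{coalitions}, and each agent cares only about the membership of its own coalition. A set of agents \emph{blocks} a partition if each of them strictly prefers that set to its present coalition. The partitions that are not blocked are called \emph{core stable}, and together they form the \emph{core}. The core can be empty even if coalitions are limited to pairs, as Gale and Shapley showed in 1962 using cyclic preferences \cite{GS62}. Much of the later literature asks which restrictions on preferences rule this out.

Here we study \emph{simple symmetric fractional hedonic games}. The agents of such a game are the vertices of an undirected graph. The utility of an agent is the number of its neighbours in its coalition, divided by the size of that coalition.

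In 2014, Aziz, Brandt and Harrenstein introduced fractional hedonic games \cite{ABH14}. The following year, Brandl, Brandt and Strobel showed that the core can be empty in the simple symmetric case \cite{BBS15}.

In 2019, Aziz et al.\ gave a fuller account \cite{Aziz19}. They presented an example with an empty core that has 40 agents and maximum degree 11. They also proved that deciding non-emptiness is $\Sigma_2^p$-complete and that verifying core stability is coNP-complete. On the positive side, they showed that the core is non-empty for forests, complete multipartite graphs, bipartite graphs with a perfect matching, graphs of girth at least five, and graphs of maximum degree two. They left open whether the core is non-empty for all bipartite graphs \cite[Section~5.5]{Aziz19}, noting that partitions into stars are already insufficient for $K_{4,10}$. They also asked about degree bounds between 2 and 11, and described the case of degree three as seemingly difficult \cite[Section~5.1]{Aziz19}.

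Other research has obtained existence results by restricting the permitted deviations \cite{CMM19,FMM21} or by changing the utility function \cite{MMV20}. To our knowledge, both of the questions above have remained open.

In 2021, McKay and Manlove studied a different model, in which utilities are additive and every coalition is a triple \cite{MM21}. Our construction resembles the mechanism behind their NP-hardness proof. There, a gadget holds two auxiliary agents at utility zero in every stable matching. These two agents are a permanent threat, since they block together with a designated third agent unless that agent has utility two. The gadget relies on asymmetric valuations. For symmetric binary valuations, McKay and Manlove showed that a stable matching always exists. Their algorithm removes a maximal set of triangles and then repairs a packing of paths in the triangle-free remainder.

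\subsubsection{Our contribution.}
We show that a permanent threat of this kind can be built in a fractional hedonic game on an undirected bipartite graph. In place of asymmetry we use the gaps between fractions of small denominator. Each group of auxiliary agents is one member short of attaining a certain fraction, and has too few neighbours to join the large coalitions formed by the other agents. The resulting gadget gives any chosen agent an outside option of almost any prescribed value (Section~\ref{sec:thresholds}). Outside options, called subsidies, also appear in the hardness proof of Aziz et al.\ \cite{Aziz19}. What is new is their realisation within bipartite graphs.

Using the gadget, we show that a bipartite graph can have an empty core. We also show that the $\Sigma_2^p$-completeness and coNP-completeness results of Aziz et al.\ hold for bipartite graphs (Section~\ref{sec:bipartite}). Our counterexample is explicit, but it is very large.

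We then combine the triangle removal step of McKay and Manlove with the star partitions of Aziz et al. This gives a core stable partition in every graph of maximum degree three. It also extends the result for girth five to all triangle-free graphs with no $K_{2,3}$ subgraph (Section~\ref{sec:sparse}).

\section{Preliminary definitions and results}

Let $G$ be a finite simple graph, whose vertices we call \emph{agents}. A \emph{coalition} is a non-empty set of agents. It is \emph{connected} if it induces a connected subgraph. If $x\in C$ then the \emph{utility} $u_x(C)$ is the number of neighbours of $x$ in $C$, divided by $|C|$. For a partition $\pi$ of the agents, $u_x(\pi)$ is the utility of $x$ in its own coalition of $\pi$. A coalition $S$ \emph{blocks} $\pi$ if $u_x(S)>u_x(\pi)$ for every $x\in S$. If no coalition blocks $\pi$ then $\pi$ is \emph{core stable}. Every member of a blocking coalition has a neighbour in it.

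We use the following standard observation throughout.

\begin{lemma}\label{lem:connected}
If $\pi$ is not core stable then some connected coalition blocks it. If $\pi$ is core stable then each coalition of $\pi$ that contains an agent of positive utility is connected.
\end{lemma}
\begin{proof}
Passing from a coalition to one of its components preserves degrees and does not increase the size. So each component of a blocking coalition also blocks. Likewise, if $C\in\pi$ is disconnected then any component of $C$ that contains an edge blocks $\pi$.\qed
\end{proof}

Now suppose that $G$ is bipartite, with a side $L$ of \emph{left} agents and a side $R$ of \emph{right} agents. Let $\lambda(C)=|C\cap R|/|C|$. A \emph{biclique} is a coalition that meets both sides and in which every left agent is adjacent to every right agent. Given a partition $\pi$, define the \emph{level} of an agent by
\[
\lev(x)=u_x(\pi)\quad (x\in L),\qquad \lev(y)=1-u_y(\pi)\quad (y\in R).
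\]
Left agents therefore prefer high levels, and right agents prefer low levels.

\begin{lemma}\label{lem:levels}
Let $\pi$ be a partition of a bipartite graph.
\begin{enumerate}
\item[(a)] If $C\in\pi$ then each left agent of $C$ has level at most $\lambda(C)$, and each right agent of $C$ has level at least $\lambda(C)$.
\item[(b)] If $S$ blocks $\pi$ then each left agent of $S$ has level less than $\lambda(S)$, and each right agent of $S$ has level greater than $\lambda(S)$. The converse holds if $S$ is a biclique.
\end{enumerate}
\end{lemma}
\begin{proof}
In any coalition $C$, a left agent has utility at most $\lambda(C)$ and a right agent has utility at most $1-\lambda(C)$. Both bounds are attained if $C$ is a biclique.\qed
\end{proof}

Finally, we need some facts about fractions. Write a fraction $f\in[0,1]$ in lowest terms as $r(f)/\den(f)$. Let $l(f)=\den(f)-r(f)$ and $\vc{f}=(l(f),r(f))$. If $\lambda(C)=f$ then $(|C\cap L|,|C\cap R|)$ is a positive integer multiple of $\vc f$. We call fractions $f<f'$ a \emph{Farey pair} if
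\[
l(f)r(f')-l(f')r(f)=1.
\]
For any $n$, two consecutive fractions among those in $[0,1]$ with denominator at most $n$ form a Farey pair \cite[Theorem~28]{HW}.

\begin{lemma}\label{lem:farey}
Let $f<f'$ be a Farey pair.
\begin{enumerate}
\item[(a)] If $f\le h<f'$ then $\vc h\ge\vc f$ in both coordinates. If $f<h\le f'$ then $\vc h\ge\vc{f'}$ in both coordinates.
\item[(b)] There is a fraction $h$ with $\vc h=\vc f+\vc{f'}$, and both $f<h$ and $h<f'$ are Farey pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $\vc h=\alpha\vc f+\alpha'\vc{f'}$, where $\alpha=l(h)r(f')-r(h)l(f')$ and $\alpha'=r(h)l(f)-l(h)r(f)$. These integers have the same signs as $f'-h$ and $h-f$ respectively. For (b), replacing either $\vc f$ or $\vc{f'}$ by their sum leaves the determinant equal to one. In particular, the coordinates of the sum are coprime.\qed
\end{proof}

\section{Bipartite graphs with thresholds}\label{sec:thresholds}

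A \emph{threshold game} $(G,\tau)$ comprises a bipartite graph $G$ with $n$ agents and, for each agent $v$, a fraction $\tau_v\in(0,1)$ with $\den(\tau_v)\le n$. A coalition $C$ is \emph{acceptable} if $u_v(C)\ge\tau_v$ for every $v\in C$. An \emph{outcome} $M$ is a set of pairwise disjoint acceptable coalitions. We put $u_v(M)=0$ if $v$ is not covered by $M$. An acceptable coalition $S$ \emph{blocks} $M$ if $u_v(S)>u_v(M)$ for every $v\in S$. An outcome is \emph{stable} if no acceptable coalition blocks it.

In this section we reduce threshold games to ordinary games on bipartite graphs.

\subsection{The reduction}

\subsubsection{The gadget.}
Let $p<p'$ be a Farey pair in $(0,1)$ and let $d=\den(p)+\den(p')$. Define $q$ and $q'$ by
\[
\vc q=(d+1)\vc p+\vc{p'},\qquad \vc{q'}=d\vc p+\vc{p'}.
\]
By repeated use of Lemma~\ref{lem:farey}(b), $p<q<q'<p'$ and $q<q'$ is a Farey pair. Since $\den(p)\ge2$, Lemma~\ref{lem:farey}(a) shows that
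\begin{equation}\label{eq:gap}
\text{every fraction in $[q,q']$ has denominator greater than $2d$.}
\end{equation}
Set
\[
e=\den(q)+\den(q'),\qquad g=2de^2+1,\qquad T=2gde,
\]
and note that $d<e<g$. The gadget $\Gamma(p,p')$ has the following agents:
\begin{itemize}
\item a left agent $v$, called the \emph{root};
\item a set $X$ of $T(l(q)+l(q'))$ left agents;
\item a set $Y$ of $T(r(q)+r(q'))$ right agents;
\item for each $1\le i\le g$, a set $H_i$ of $l(p)-1$ left agents and a set $H'_i$ of $r(p')-1$ right agents, all called \emph{helpers}.
\end{itemize}
Choose disjoint sets $Y_1,\dots,Y_g\subseteq Y$, each of size $2r(p)$, and disjoint sets $X_1,\dots,X_g\subseteq X$, each of size $2l(p')$. This is possible because $|X|,|Y|\ge T\ge 2gd$. Add all edges between $X\cup\{v\}$ and $Y$. For each $i$, add all edges between $H_i$ and $Y_i$, and all edges between $H'_i$ and $X_i$. Since $q<q'$ is a Farey pair,
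\begin{equation}\label{eq:sizes}
l(q)|Y|-r(q)|X|=T=r(q')|X|-l(q')|Y|.
\end{equation}

The intuition is as follows. Competition within $X\cup Y$ forces almost all of its agents to have levels in $[q,q']$. By \eqref{eq:gap}, a coalition at such a level is too large to suit a helper. Without help from $X\cup\{v\}$, the group $H_i$ is one agent short of reaching level $p$. So some group $H_i$ stays below $p$, and it blocks together with the root unless the root reaches $p$. The groups $H'_i$ protect the agents of $Y$ in the same way, which prevents the root from obtaining more than $p'$ from the gadget.

\subsubsection{Attaching the gadgets.}
Let $(G,\tau)$ be a threshold game with $n$ agents. For each agent $v$, let $\sigma_v$ be the largest fraction in $[0,\tau_v)$ with denominator at most $n$. Define $p_v$ and $p'_v$ by
\[
\vc{p_v}=\vc{\sigma_v}+n^2\vc{\tau_v},\qquad \vc{p'_v}=\vc{p_v}+\vc{\tau_v}.
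\]
By Lemma~\ref{lem:farey}(b), $p_v<p'_v<\tau_v$, and both $p_v<p'_v$ and $p_v<\tau_v$ are Farey pairs. Also $\den(p_v)>2n^2$ and $p_v\ge n^2/(n+n^3)$. Using Lemma~\ref{lem:farey}(a), we obtain
\begin{equation}\label{eq:window}
p_v\ge\frac1{2n},\quad\text{and every fraction in $[p_v,\tau_v)$ has denominator greater than $2n^2$.}
\end{equation}

Construct $G^*$ from $G$ by attaching to each agent $v$ its own copy $\Gamma_v$ of $\Gamma(p_v,p'_v)$, identifying the root of that copy with $v$. The graph $G^*$ is bipartite. Whenever we discuss a single gadget, we name the sides of $G^*$ so that its root is a left agent. Each gadget has $O(d^{10})$ agents and $d=O(n^3)$, so $G^*$ can be constructed in polynomial time.

\subsection{Correctness of the reduction: first direction}

Here we assume that $\pi$ is a core stable partition of $G^*$, and derive a stable outcome of $(G,\tau)$. In Lemmas~\ref{lem:bad}--\ref{lem:guarantee} we fix one gadget, with root $v$, and omit the subscripts of $p_v$ and $p'_v$.

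Call an agent \emph{bad} if it is the root $v$, or an agent of $X$ with level less than $q$, or an agent of $Y$ with level greater than $q'$.

\begin{lemma}\label{lem:bad}
There are fewer than $e$ bad agents.
\end{lemma}
\begin{proof}
Suppose that at least $l(q)$ agents of $X$ have level less than $q$. By Lemma~\ref{lem:levels}(b), fewer than $r(q)$ agents of $Y$ have level greater than $q$. So at least $|Y|-r(q)$ agents of $Y$ have utility at least $1-q$.

Let $X^+=X\cup\{v\}\cup\bigcup_i H_i$. This set contains every neighbour of $Y$, and $|X^+|\le|X|+gd$. If $C\in\pi$ contains an agent of $Y$ with utility at least $1-q$, then
\[
|C\cap X^+|\ge(1-q)|C|\ge(1-q)\bigl(|C\cap X^+|+|C\cap Y|\bigr).
\]
It follows that $r(q)|C\cap X^+|\ge l(q)|C\cap Y|$. Summing over all such $C$ gives
\[
r(q)(|X|+gd)\ge l(q)(|Y|-r(q)).
\]
By \eqref{eq:sizes}, $T\le r(q)(gd+l(q))<2gde$, which is a contradiction. Hence $X$ contains at most $l(q)-1$ bad agents.

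Similarly, suppose that $Y$ contains at least $r(q')$ bad agents. Then at least $|X|-l(q')$ agents of $X$ have utility at least $q'$. Their neighbours lie in $Y\cup\bigcup_iH'_i$, so the same summation gives
\[
l(q')(|Y|+gd)\ge r(q')(|X|-l(q')).
\]
By \eqref{eq:sizes}, $T\le l(q')(gd+r(q'))<2gde$, again a contradiction. Including the root, there are at most $l(q)+r(q')-1<e$ bad agents.\qed
\end{proof}

The next lemma establishes the permanent threats.

\begin{lemma}\label{lem:threat}
\begin{enumerate}
\item[(a)] For some $i$, every agent of $H_i$ has level less than $p$, and at least $r(p)$ agents of $Y_i$ have level greater than $p$.
\item[(b)] For some $j$, every agent of $H'_j$ has level greater than $p'$, and at least $l(p')$ agents of $X_j$ have level less than $p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a coalition of $\pi$ \emph{exceptional} if it contains a bad agent and has at most $2de$ members. By Lemma~\ref{lem:bad}, the exceptional coalitions cover fewer than $g$ agents. So we can choose $i$ and $j$ such that neither $H_i\cup Y_i$ nor $H'_j\cup X_j$ meets an exceptional coalition. Every coalition considered below contains an agent of positive utility, and so is connected by Lemma~\ref{lem:connected}.

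For (a), note that a connected coalition that meets $H_i\cup Y_i$ and avoids $X\cup\{v\}$ is contained in $H_i\cup Y_i$.

Suppose that some $h\in H_i$ has level at least $p$, and let $C$ be its coalition. Since $h$ has degree $2r(p)$, we have $|C|\le 2r(p)/p\le 2d$. As $C$ is not exceptional, it contains no bad agent. It does contain an agent of $Y_i$, so $p\le\lambda(C)\le q'$ by Lemma~\ref{lem:levels}(a). If $C$ contained an agent of $X$ then we would have $q\le\lambda(C)\le q'$, contrary to \eqref{eq:gap}. Hence $C\subseteq H_i\cup Y_i$. But $p\le\lambda(C)<p'$, so by Lemma~\ref{lem:farey}(a) $C$ has at least $l(p)$ left agents. This contradicts $|H_i|=l(p)-1$.

Now suppose that $y\in Y_i$ has level at most $p$, and let $C$ be its coalition. Then $\lambda(C)\le p<q$, so every agent of $C\cap X$ is bad. Each neighbour of $y$ in $C$ is therefore either bad or in $H_i$, and there are fewer than $e+d<2e$ such agents. Since $u_y(C)\ge1-p>1/d$, we get $|C|<2de$. As $C$ is not exceptional, it contains no bad agent, so $C\subseteq H_i\cup Y_i$. The inequality $\lambda(C)\le p$ now reads
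\[
l(p)|C\cap Y_i|\le r(p)|C\cap H_i|.
\]
Summing over these coalitions shows that at most $r(p)|H_i|/l(p)<r(p)$ agents of $Y_i$ have level at most $p$. Since $|Y_i|=2r(p)$, this proves (a).

The proof of (b) is the mirror image. Suppose that $h\in H'_j$ has level at most $p'$. Its coalition $C$ has at most $2l(p')/(1-p')\le2d$ members, so it contains no bad agent and $q\le\lambda(C)\le p'$. By \eqref{eq:gap}, $C$ avoids $Y$, so $C\subseteq H'_j\cup X_j$. Lemma~\ref{lem:farey}(a) then gives $C$ at least $r(p')>|H'_j|$ right agents, a contradiction.

Finally, suppose that $x\in X_j$ has level at least $p'$, and let $C$ be its coalition. Every agent of $C\cap Y$ is bad, so $x$ has fewer than $2e$ neighbours in $C$. Since $p'>1/d$, we get $|C|<2de$. Hence $C$ contains no bad agent, $C\subseteq H'_j\cup X_j$, and $r(p')|C\cap X_j|\le l(p')|C\cap H'_j|$. Summing shows that fewer than $l(p')$ of the $2l(p')$ agents of $X_j$ have level at least $p'$.\qed
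\end{proof}

\begin{lemma}\label{lem:guarantee}
We have $u_v(\pi)\ge p$. If the coalition $C$ of $v$ meets $Y$, then $p\le u_v(\pi)\le\lambda(C)\le p'$.
\end{lemma}
\begin{proof}
Take $i$ and $j$ from Lemma~\ref{lem:threat}. The agents of $H_i\cup\{v\}$, together with $r(p)$ agents of $Y_i$ of level greater than $p$, form a biclique $S$ with $\lambda(S)=p$. By Lemma~\ref{lem:levels}(b), $S$ would block $\pi$ if $\lev(v)<p$. So $u_v(\pi)\ge p$.

Now let $y\in Y$. The agents of $H'_j\cup\{y\}$, together with $l(p')$ agents of $X_j$ of level less than $p'$, form a biclique $S$ with $\lambda(S)=p'$. It would block $\pi$ if $\lev(y)>p'$. So every agent of $Y$ has level at most $p'$, and the second claim follows from Lemma~\ref{lem:levels}(a).\qed
\end{proof}

\begin{lemma}\label{lem:first}
The set $M=\{C\in\pi: C\subseteq V(G)\}$ is a stable outcome of $(G,\tau)$.
\end{lemma}
\begin{proof}
If $v\in C\in M$ then $u_v(C)\ge p_v$ by Lemma~\ref{lem:guarantee}. This utility has denominator at most $n$, so $u_v(C)\ge\tau_v$ by \eqref{eq:window}. Hence $M$ is an outcome.

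We claim that $u_v(\pi)<\tau_v$ for each $v\in V(G)$ that is not covered by $M$. Let $C$ be the coalition of $v$. It is connected, and it is not contained in $V(G)$. If $v$ has a neighbour in $C$ that belongs to $\Gamma_v$, then $u_v(\pi)\le p'_v<\tau_v$ by Lemma~\ref{lem:guarantee}.

Suppose instead that all neighbours of $v$ in $C$ belong to $V(G)$. Then $|C|\le n/p_v\le2n^2$. By connectivity, $C$ contains some $w\in V(G)$ together with a neighbour of $w$ in $\Gamma_w$. Applying Lemma~\ref{lem:guarantee} to $\Gamma_w$ gives a fraction in $[p_w,p'_w]$ with denominator at most $|C|$. This contradicts \eqref{eq:window} and proves the claim.

Now suppose that an acceptable coalition $S$ blocks $M$. If $v\in S$ is covered by $M$ then $u_v(S)>u_v(M)=u_v(\pi)$. Otherwise $u_v(S)\ge\tau_v>u_v(\pi)$. So $S$ blocks $\pi$, a contradiction.\qed
\end{proof}

\subsection{Correctness of the reduction: second direction}

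Given any outcome $M$ of $(G,\tau)$, we construct a partition $\pi_M$ of $G^*$. It contains every coalition of $M$. The other agents are partitioned one gadget at a time, as follows.
\begin{enumerate}
\item For each $i$, repeat the following until all of $H_i$ is assigned. Choose integers $a\ge1$ and $b\ge0$, with $a$ at most the number of unassigned agents of $H_i$, that maximise $b/(a+b)$ subject to $b/(a+b)<p$. Form a coalition from $a$ unassigned agents of $H_i$ and $b$ unassigned agents of $Y_i$.
\item For each $i$, repeat the following until all of $H'_i$ is assigned. Choose integers $a\ge0$ and $b\ge1$, with $b$ at most the number of unassigned agents of $H'_i$, that minimise $b/(a+b)$ subject to $b/(a+b)>p'$. Form a coalition from $b$ unassigned agents of $H'_i$ and $a$ unassigned agents of $X_i$.
\item Form a single coalition $Z$ from all unassigned agents of $X\cup Y$, together with the root if $M$ does not cover it.
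\end{enumerate}
For each $i$, Step 1 uses at most $|H_i|r(p)/l(p)<r(p)$ agents of $Y_i$. Similarly, Step 2 uses fewer than $l(p')$ agents of $X_i$. So enough agents are always available. Each agent assigned in Step 1 or Step 2 has level $b/(a+b)$. The construction takes polynomial time.

\begin{lemma}\label{lem:market}
In each gadget, the number $\mu=\lambda(Z)$ satisfies $p<\mu<p'$. In $\pi_M$, every agent of $Y$ has level at most $\mu$, and every agent of $X\cup\{v\}$ has level at least $\mu$.
\end{lemma}
\begin{proof}
Steps 1 and 2 remove at most $gd$ agents from each of $X$ and $Y$. Suppose that the biclique $Z$ has $a$ left agents and $b$ right agents. Then $|X|-gd\le a\le|X|+1$ and $|Y|-gd\le b\le|Y|$. By \eqref{eq:sizes},
\[
l(q)b-r(q)a\ge T-l(q)gd-r(q)>0,\qquad r(q')a-l(q')b\ge T-r(q')gd>0.
\]
Hence $q<\mu<q'$. The agents of $Z$ have level $\mu$. The other agents of $Y$ have level less than $p$, and the other agents of $X$ have level greater than $p'$. If $v\notin Z$ then $M$ covers $v$, so $\lev(v)\ge\tau_v>p'$.\qed
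\end{proof}

\begin{lemma}\label{lem:inside}
Every connected coalition $S$ that blocks $\pi_M$ is contained in $V(G)$.
\end{lemma}
\begin{proof}
Suppose not. Any helper in $S$ has a neighbour in $S$, so $S$ meets the set $X\cup Y$ of some gadget.

First suppose that $S$ meets $Y$. By Lemmas~\ref{lem:levels}(b) and~\ref{lem:market}, $\lambda(S)<\mu$, and hence $S$ avoids $X\cup\{v\}$. By connectivity, $S\subseteq H_i\cup Y_i$ for some $i$. Since $S$ has fewer than $l(p)$ left agents and $\lambda(S)<p'$, Lemma~\ref{lem:farey}(a) gives $\lambda(S)<p$. Let $h$ be a helper in $S$ that was assigned earliest in Step 1. At that time $(a,b)=(|S\cap H_i|,|S\cap Y_i|)$ was an available choice, so $\lev(h)\ge\lambda(S)$. This contradicts Lemma~\ref{lem:levels}(b).

Now suppose that $S$ meets $X$. Then $\lambda(S)>\mu$, so $S$ avoids $Y$ and $S\subseteq H'_i\cup X_i$ for some $i$. Since $S$ has fewer than $r(p')$ right agents and $\lambda(S)>p$, we get $\lambda(S)>p'$. A helper in $S$ that was assigned earliest in Step 2 then has level at most $\lambda(S)$, which again contradicts Lemma~\ref{lem:levels}(b).\qed
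\end{proof}

\begin{lemma}\label{lem:second}
The partition $\pi_M$ is core stable if and only if $M$ is stable.
\end{lemma}
\begin{proof}
If $\pi_M$ is core stable then $M$ is stable by Lemma~\ref{lem:first}, because the coalitions of $\pi_M$ contained in $V(G)$ are exactly those of $M$.

Conversely, suppose that a connected coalition $S$ blocks $\pi_M$. By Lemma~\ref{lem:inside}, $S\subseteq V(G)$. For each $v\in S$ we have $u_v(S)>u_v(\pi_M)>p_v$ by Lemma~\ref{lem:market}, so $u_v(S)\ge\tau_v$ by \eqref{eq:window}. Thus $S$ is acceptable. Since $u_v(\pi_M)\ge u_v(M)$ for every $v\in S$, it blocks $M$.\qed
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:simulate}
Given a threshold game $(G,\tau)$, we can construct in polynomial time a bipartite graph $G^*$ that has a core stable partition if and only if $(G,\tau)$ has a stable outcome. Given also an outcome $M$, we can construct in polynomial time a partition of $G^*$ that is core stable if and only if $M$ is stable.
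\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:first} and~\ref{lem:second}.\qed
\end{proof}

\section{General bipartite graphs}\label{sec:bipartite}

In this section we describe a family of threshold games in which three coalitions compete cyclically, as in the example of Gale and Shapley \cite{GS62}. One small member of the family yields our counterexample. The general case yields the hardness results.

\subsection{A cyclic construction}

Let $t\ge4$, and let $B$ be a bipartite graph with left side $U$ and right side $W$, where $|U|<2t$. Call a biclique of $B$ \emph{large} if it has exactly $t$ left agents and $t+1$ right agents. Suppose that $c_1\in U$ and $c_3\in W$ belong to every large biclique. Suppose also that we are given $m\ge0$ disjoint pairs $\{x_i,\bar x_i\}$ of agents in $U\setminus\{c_1\}$. A \emph{selection} is a set comprising exactly one agent from each pair.

Construct $G$ from $B$ as follows. Create left agents $c_2,a_1,a_2$, right agents $y_1,\dots,y_4,z_1,z_2$, and right agents $s_i,w_i,\bar w_i$ for each $1\le i\le m$. Add the edges needed to make each of the following sets a biclique:
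\begin{gather*}
Q_1=\{c_1,c_2,a_1\}\cup\{y_1,y_2,y_3,y_4\},\qquad Q_2=\{c_2,a_2\}\cup\{c_3,z_1,z_2\},\\
P(x_i)=\{x_i\}\cup\{s_i,w_i\},\qquad P(\bar x_i)=\{\bar x_i\}\cup\{s_i,\bar w_i\}.
\end{gather*}
Let $\beta=(t+1)/(2t+1)$, so that $1/2<\beta<4/7$. The thresholds are as follows.
\[
\begin{array}{l|c@{\qquad\quad}l|c}
\text{left agents}&\tau&\text{right agents}&\tau\\\hline
U&\beta&W\setminus\{c_3\}&1-\beta\\
c_2,\ a_1&4/7&y_1,\dots,y_4&3/7\\
a_2&3/5&c_3,\ z_1,\ z_2&2/5\\
&&s_i,\ w_i,\ \bar w_i&1/3
\end{array}
\]
In both of our applications $B$ has at least $2t+1$ agents, so the denominators meet the requirement of Section~\ref{sec:thresholds}.

\begin{lemma}\label{lem:acceptable}
The acceptable coalitions are exactly the large bicliques of $B$, the sets $Q_1$ and $Q_2$, and the sets $P(x_i)$ and $P(\bar x_i)$.
\end{lemma}
\begin{proof}
Each listed coalition is acceptable, as the table shows. Conversely, let $C$ be acceptable. It meets both sides. Every left threshold is at least $\beta$, so $\lambda(C)\ge\beta>1/2$. There are three cases.

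First suppose that $C$ meets $W\setminus\{c_3\}$. Then $\lambda(C)\le\beta$, so $\lambda(C)=\beta$. It follows that every left agent of $C$ belongs to $U$ and is adjacent to every right agent of $C$. Since $\vc\beta=(t,t+1)$ and $|U|<2t$, $C$ has exactly $t$ left agents and $t+1$ right agents. A right agent outside $W$ has at most two neighbours in $U$, so it is not in $C$. Thus $C$ is a large biclique.

Next suppose that $C$ contains some $y_j$. This agent has degree three and threshold $3/7$, so $|C|\le7$ and $1/2<\lambda(C)\le4/7$. Hence $C$ has three left agents and four right agents. The threshold of $y_j$ forces the left agents to be $c_1,c_2,a_1$. The threshold of $a_1$ then gives $C=Q_1$.

In the remaining case, every right agent of $C$ is one of $c_3,z_1,z_2,s_i,w_i,\bar w_i$. No left agent has more than three neighbours among these agents, so $|C|\le5$. If $C$ has at least two left agents, then it has exactly two, and both are adjacent to its three right agents. Only $c_2$ and $a_2$ have three common neighbours among the agents listed, so $C=Q_2$. If $C$ has one left agent then $|C|\ge3$, and each right agent has utility at most $1/|C|$. Hence $|C|=3$ and both right agents have threshold $1/3$. So $C$ is $P(x_i)$ or $P(\bar x_i)$ for some $i$.\qed
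\end{proof}

For a selection $I$, define the outcome $M_I=\{Q_2\}\cup\{P(x):x\in I\}$.

\begin{lemma}\label{lem:cycle}
If $I$ is a selection that meets every large biclique then $M_I$ is stable. Conversely, if a stable outcome exists then some selection meets every large biclique.
\end{lemma}
\begin{proof}
Suppose that $I$ meets every large biclique. Then each large biclique contains an agent with utility $2/3>\beta$ in $M_I$, so it does not block. The coalition $Q_1$ does not block, since $c_2$ has utility $3/5>4/7$. Neither $P(x_i)$ nor $P(\bar x_i)$ blocks, since $s_i$ already has utility $1/3$. Finally, $Q_2\in M_I$. By Lemma~\ref{lem:acceptable}, $M_I$ is stable.

Conversely, let $M$ be stable. The coalitions $Q_1$ and $Q_2$ and the large bicliques pairwise intersect, so $M$ contains at most one of them. If $M$ contains a large biclique then $Q_1$ blocks, because $c_1$ has utility $\beta<4/7$ and the other members of $Q_1$ are not covered. If $M$ contains $Q_1$, or none of these coalitions, then $Q_2$ blocks, because $c_2$ has utility at most $4/7<3/5$ and the other members of $Q_2$ are not covered. It follows that $Q_2\in M$.

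At most one of $P(x_i)$ and $P(\bar x_i)$ belongs to $M$, as both contain $s_i$. So some selection $I$ contains every agent of $U$ that is covered by $M$. Suppose that a large biclique avoids $I$. Its only covered member is $c_3$, whose utility is $2/5<1-\beta$. It therefore blocks $M$, a contradiction.\qed
\end{proof}

\subsection{Existence and complexity}

\begin{theorem}\label{thm:empty}
There is a bipartite graph whose fractional hedonic game has an empty core.
\end{theorem}
\begin{proof}
Take $t=4$, $B=K_{4,5}$ and $m=0$, with any $c_1\in U$ and $c_3\in W$. The only selection is the empty set, and $B$ is itself a large biclique. By Lemma~\ref{lem:cycle}, the resulting threshold game on 18 agents has no stable outcome. By Theorem~\ref{thm:simulate}, the corresponding graph $G^*$ has no core stable partition.\qed
\end{proof}

For hardness we reduce from the following problem. We are given a formula $\varphi$ in 3-CNF and $m$ distinguished variables. We must decide whether some assignment to the distinguished variables cannot be extended to a satisfying assignment of $\varphi$. This problem is $\Sigma_2^p$-complete \cite{Sto76}. When $m=0$ it is the coNP-complete problem of deciding unsatisfiability.

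We combine Karp's reduction from satisfiability to cliques \cite{Karp72} with Johnson's reduction from cliques to bicliques \cite{Joh87}. Assume that $\varphi$ has $h\ge2$ clauses, and let $k=m+h$. Construct a graph $F$ with vertices $x_i,\bar x_i$ for the two literals of each distinguished variable, and one further vertex for each occurrence of a literal in a clause. Two vertices are adjacent unless they represent complementary literals or belong to the same clause.

We identify a selection $I$ with the assignment that makes its literals true. A $k$-clique of $F$ must contain one vertex from each pair and one from each clause. It follows that $I$ extends to a satisfying assignment of $\varphi$ if and only if $I$ is contained in a $k$-clique of $F$.

Let $N=|V(F)|\ge k$ and $t=N+\binom k2+4$. Define the sides of $B$ by $U=V(F)\cup U_0$ and $W=E(F)\cup W_0$, where $U_0$ and $W_0$ are sets of new agents with
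\[
|U_0|=t-N+k,\qquad |W_0|=t+1-\tbinom k2.
\]
A vertex of $F$ is adjacent in $B$ to each edge of $F$ of which it is not an end. The agents of $U_0$ are adjacent to all of $W$, and the agents of $W_0$ are adjacent to all of $U$. Choose any $c_1\in U_0$ and $c_3\in W_0$. Note that $|U|=t+k<2t$.

\begin{lemma}\label{lem:clique}
The large bicliques of $B$ are exactly the sets $(U\setminus K)\cup W_0\cup E(K)$, where $K$ is a $k$-clique of $F$ and $E(K)$ is its set of edges.
\end{lemma}
\begin{proof}
Each such set is a large biclique by construction. Conversely, a large biclique omits exactly $k$ agents of $U$. Let $K$ be the set of omitted agents that lie in $V(F)$. Every right agent of the biclique belongs to $W_0$ or is an edge of $F$ with both ends in $K$. Therefore
\[
t+1\le|W_0|+\tbinom{|K|}2\le|W_0|+\tbinom k2=t+1.
\]
Equality holds throughout. Since $k\ge2$, it follows that $K$ is a $k$-clique and that the biclique has the stated form.\qed
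\end{proof}

\begin{theorem}\label{thm:hard}
Given a bipartite graph, it is $\Sigma_2^p$-complete to decide whether its fractional hedonic game has a non-empty core. Given also a partition, it is coNP-complete to decide whether that partition is core stable.
\end{theorem}
\begin{proof}
We can test in polynomial time whether a given coalition blocks a given partition. This places the two problems in $\Sigma_2^p$ and coNP respectively.

By Lemma~\ref{lem:clique}, $c_1$ and $c_3$ belong to every large biclique, so the cyclic construction applies to $B$. By the same lemma, a selection $I$ meets every large biclique if and only if no $k$-clique of $F$ contains $I$. This holds if and only if $I$ cannot be extended to a satisfying assignment. The first claim now follows from Lemma~\ref{lem:cycle} and Theorem~\ref{thm:simulate}.

When $m=0$, Lemma~\ref{lem:cycle} shows that $M_\varnothing=\{Q_2\}$ is stable if and only if $\varphi$ is unsatisfiable. The second claim follows from the second part of Theorem~\ref{thm:simulate}.\qed
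\end{proof}

\section{Sparse graphs}\label{sec:sparse}

We now turn to positive results. The graphs in this section need not be bipartite. Following the plan of McKay and Manlove \cite{MM21}, we first treat triangle-free graphs and then reduce to that case by removing triangles.

\subsection{Repairing a star partition in a triangle-free graph}

Let $G$ be a triangle-free graph with $n$ agents. For $k\ge1$, a \emph{$k$-star} is a coalition that induces $K_{1,k}$. If $k\ge2$ then it has one \emph{centre} and $k$ \emph{leaves}. We regard both agents of a 1-star as centres. Thus a centre of a $k$-star has utility $k/(k+1)$, and a leaf has utility $1/(k+1)$. In a \emph{star partition}, each isolated agent is alone and every other agent belongs to a star.

Aziz et al.\ used such partitions for graphs of girth at least five \cite{Aziz19}. Algorithm~\ref{alg:repair} is a local search of the same kind as theirs. Our contribution is to describe the blocking coalitions that can remain when 4-cycles are allowed.

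\begin{algorithm}
\caption{Algorithm \texttt{repairStars}}\label{alg:repair}
\textbf{Input:} a triangle-free graph $G$\\
\textbf{Output:} a star partition $\pi$ of $G$
\begin{algorithmic}
\State $D\gets$ a minimal set of edges that covers every non-isolated agent
\State $\pi\gets$ the vertex sets of the components of $(V(G),D)$
\While{one of the following cases applies}
\If{two leaves $x$ and $y$ are adjacent}
\State remove $x$ and $y$ from their stars, and add $\{x,y\}$ to $\pi$
\ElsIf{a leaf $x$ of a $k$-star is adjacent to a centre $y$ of a $j$-star, where $j\le k-2$}
\State move $x$ to the star of $y$
\EndIf
\EndWhile
\State \Return $\pi$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:repair}
Algorithm \textup{\texttt{repairStars}} returns a star partition $\pi$ in polynomial time. If $\{x,y\}$ is an edge with $u_x(\pi)+u_y(\pi)<1$ then, for some $k\ge2$, one of its ends is a leaf of a $k$-star and the other is a centre of a $(k-1)$-star.
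\end{lemma}
\begin{proof}
By minimality, every edge of $D$ has an end of degree one in $D$. As $G$ is triangle-free, the initial partition is a star partition. For the same reason, adjacent leaves lie in different stars and both repairs produce star partitions.

Consider $\sum_{C\in\pi}|C|^2$, which is at most $n^2$. The first repair decreases this sum by at least $5+5-4=6$. The second decreases it by $2(k-j-1)\ge2$. So there are $O(n^2)$ iterations.

Let $\{x,y\}$ be an edge as in the statement. One end, say $x$, has utility less than $1/2$, and so is a leaf of a $k$-star with $k\ge2$. Since no repair applies, $y$ is a centre of a $j$-star with $j\ge k-1$. If $j\ge k$ then the two utilities sum to at least one. Hence $j=k-1$.\qed
\end{proof}

\begin{lemma}\label{lem:k23}
If the partition $\pi$ returned by Algorithm \textup{\texttt{repairStars}} is not core stable, then $G$ contains two agents of degree at least four that have three common neighbours.
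\end{lemma}
\begin{proof}
Let $S$ be a connected coalition that blocks $\pi$. Adjacent agents have no common neighbour, so every edge $\{x,y\}$ within $S$ satisfies
\[
u_x(\pi)+u_y(\pi)<u_x(S)+u_y(S)\le1.
\]
Lemma~\ref{lem:repair} therefore applies to every edge within $S$. By connectivity, it gives the same $k\ge2$ for all of them. So $S$ comprises $a\ge1$ centres of $(k-1)$-stars and $b\ge1$ leaves of $k$-stars, and every edge within $S$ joins a centre to a leaf.

Suppose that $a=1$. The centre gains only if $b\ge k$. But then each leaf has utility at most $1/(k+1)$ in $S$, and does not gain. Hence $a\ge2$.

Take two centres in $S$. Each already has utility at least $1/2$, so each is adjacent to more than $(a+b)/2$ of the $b$ leaves in $S$. They therefore have more than $a\ge2$ common neighbours in $S$. Each of them also has a neighbour in its own star. That neighbour is not in $S$, because the utilities of the ends of an edge within a star sum to exactly one. So both centres have degree at least four.\qed
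\end{proof}

\begin{theorem}\label{thm:trianglefree}
Let $G$ be a triangle-free graph in which no two agents of degree at least four have three common neighbours. Then $G$ has a core stable partition, which can be constructed in polynomial time. In particular, this holds if $G$ is triangle-free and has no $K_{2,3}$ subgraph.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:repair} and~\ref{lem:k23}.\qed
\end{proof}

Lemma~\ref{lem:repair} also limits the instability of an arbitrary triangle-free graph. In the returned partition, the utilities of the ends of each edge sum to at least $\min_{k\ge2}\bigl(\frac1{k+1}+\frac{k-1}k\bigr)=\frac56$. In any coalition they sum to at most one. So no coalition gives each of its members more than $6/5$ times its present utility.

\subsection{Finding a core stable partition in a subcubic graph}

\begin{theorem}\label{thm:subcubic}
Every graph of maximum degree at most three has a core stable partition, which can be constructed in polynomial time.
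\end{theorem}
\begin{proof}
Each copy of $K_4$ is a component of the graph. Make each such component a coalition. Among the other agents, choose a maximal set of disjoint triangles and make each of them a coalition. The remaining agents induce a triangle-free graph $G_0$ of maximum degree at most three. Partition $G_0$ using Theorem~\ref{thm:trianglefree}.

Suppose that $S$ blocks the resulting partition. No agent can obtain utility greater than $3/4$, so $S$ avoids every copy of $K_4$. Suppose that $S$ contains an agent $x$ of a chosen triangle $\{x,y,z\}$. Then $u_x(S)>2/3$, which is possible only if $|S|=4$ and $x$ has three neighbours in $S$. In particular $y,z\in S$, and by the same argument each of them is adjacent to the rest of $S$. Thus $S$ is a copy of $K_4$, a contradiction. It follows that $S\subseteq V(G_0)$, which contradicts the core stability of the partition of $G_0$.\qed
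\end{proof}

\section{Open questions}

We have shown that bipartiteness neither guarantees a non-empty core nor lowers the complexity of deciding non-emptiness, whereas maximum degree three does guarantee a core stable partition. Several questions remain.

\begin{itemize}
\item[\textbullet] How small can a bipartite graph with an empty core be? We did not optimise the gadget, and the graph in Theorem~\ref{thm:empty} has more than $10^{30}$ vertices.
\item[\textbullet] Is the core non-empty for every planar bipartite graph? Our gadget contains large bicliques, while Theorem~\ref{thm:trianglefree} leaves open only those planar bipartite graphs that contain $K_{2,3}$.
\item[\textbullet] What is the smallest maximum degree of a graph with an empty core? By Theorem~\ref{thm:subcubic} and the example of Aziz et al.\ \cite{Aziz19}, it lies between 4 and 11.
\item[\textbullet] What is the infimum of the factors $\gamma$ such that every bipartite graph has a partition in which no coalition improves each member's utility by a factor greater than $\gamma$? Our results show that $1<\gamma\le6/5$.
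\end{itemize}

\end{document}
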